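\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\argmin}{argmin}
\allowdisplaybreaks[4]

\begin{document}

\title{Exact Price of Anarchy of Prosumer Energy Sharing with Sharp Conditions for Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Prosumers who anticipate their influence on a sharing price cause a loss of welfare. For a market of $I$ such prosumers, Chen, Zhao, Low, and Mei proved that the price of anarchy (PoA) is $1-O(1/I)$, gave a sufficient condition for a bidding process to converge, and conjectured that this process tends to the Lagrange multiplier method as $I$ grows. We settle all three points in sharp form. First, the worst-case PoA is found in closed form for every $I$ and every value of the market parameters. Under the original assumptions it is $1-\Theta(1/I^2)$; for merely convex costs it is $1-\Theta(1/I)$. Second, we give a necessary and sufficient condition for the bidding to converge in all markets of given curvature, which cuts the required market sensitivity by more than half. Third, we prove the conjecture and determine when it holds uniformly over all rounds. In that range, the worst-case distance between the two methods is $\Theta(1/I)$ with one trading period and $\Theta(I^{-2/3})$ with two or more coupled periods.
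\end{abstract}

\begin{IEEEkeywords}
Energy sharing, price of anarchy, generalized Nash equilibrium, bidding process, Lagrange multiplier method
\end{IEEEkeywords}

\section*{Nomenclature}
\subsection{Indices, Sets, and Functions}
\begin{IEEEdescription}[\IEEEusemathlabelsep\IEEEsetlabelwidth{$\lambda^k,x^k$}]
\item[$f_i,u_i$] Production cost and utility of prosumer $i$.
\item[$G_i,K_i$] Net cost as a function of the trade, and its domain.
\item[$G,K$] Total net cost, and set of balanced feasible trades.
\end{IEEEdescription}
\subsection{Parameters}
\begin{IEEEdescription}[\IEEEusemathlabelsep\IEEEsetlabelwidth{$\lambda^k,x^k$}]
\item[$I,T$] Numbers of prosumers and of periods.
\item[$a,\eps$] Market sensitivity, and price impact $1/(a(I-1))$.
\item[$m_i,m$] Convexity modulus of $G_i$, and a common lower bound.
\end{IEEEdescription}
\subsection{Decision Variables}
\begin{IEEEdescription}[\IEEEusemathlabelsep\IEEEsetlabelwidth{$\lambda^k,x^k$}]
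\item[$p_i,d_i$] Production and demand of prosumer $i$.
\item[$q_i,b_i$] Trade (net purchase) and bid of prosumer $i$.
\item[$\hat q,\tilde q$] Trades at equilibrium and at a social optimum.
\item[$\lambda^k,x^k$] Price and trades in round $k$ of the bidding.
\item[$\nu^k,y^k$] The same for the Lagrange multiplier method.
\end{IEEEdescription}

\section{Introduction}
\IEEEPARstart{H}{ouseholds} with rooftop generation and flexible loads can gain by exchanging energy within a microgrid. Their costs are private, so the exchange is naturally run as a market. Such a market is often small enough for each participant to move the price. Its designer then needs to know how much welfare is lost through strategic bidding, and whether repeated bidding settles down. Earlier work on these questions falls into two groups.

\emph{Energy sharing with demand function bids}. In the mechanism of \cite{chen19}, each prosumer bids the intercept of an affine demand function of prescribed slope. Chen, Zhao, Low, and Mei \cite{source} extended it to general convex costs, elastic demand, and capacity limits. They identified the equilibrium with the solution of a regularized welfare problem and deduced that the price of anarchy (PoA) is at least $1-C/(I-1)$. They also proposed a bidding process that converges when the market sensitivity is large enough. Network constraints were added in \cite{network} and \cite{dr}, with PoA bounds that tend to one, and a two-layer market was studied in \cite{su}. To our knowledge, the order $1/I$ has not been improved for general costs with capacity limits, and no matching worst case has been given.

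\emph{Efficiency of other markets}. Worst-case bounds for a different parameterization of supply functions appear in \cite{johari}. Losses that decay quadratically in the number of traders are known for double auctions with random valuations \cite{rsw} and for supply function competition in a linear-quadratic model \cite{vives}. Recently, Jiang, Nie, and Skoulakis \cite{jiang} obtained an exact PoA with quadratic decay for identical batteries facing a linear price. These results suggest that $1/I$ may be too pessimistic, but they do not apply to the game in \cite{source}.

\subsection*{Contributions}
1) \textbf{Equilibrium}. Proposition~\ref{p:poa} gives the exact worst-case PoA. It is attained for every $I\ge2$, every sensitivity, and every set of trading limits. Under the assumptions of \cite{source} it equals $1-\Theta(1/I^2)$. A simple consequence, which involves no capacity bound, is
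\begin{equation}\label{eq:simple}
\mathrm{PoA}\ge 1-\frac{1}{(1+am(I-1))^2},
\end{equation}
where $a$ is the sensitivity and $m$ is a lower bound on the curvature of the net costs.

2) \textbf{Algorithm}. Proposition~\ref{p:conv} replaces the sufficient condition of \cite{source} by the exact threshold and adds a convergence rate.

3) \textbf{Large-market limit}. It is conjectured in \cite[Sec.~I]{source} that the bidding process tends to the Lagrange multiplier method. Proposition~\ref{p:track} proves this round by round, shows that the convergence is uniform in time exactly when $am>1/2$, and finds its order.

All results cover several coupled periods, a case left open in \cite{source}.

\subsection*{Comparison with Relevant Techniques}
\textbf{The equilibrium \& proximal steps}. The regularized problem of \cite{source} is one proximal step from the no-trade point. Two limiting cases of our efficiency bounds therefore agree with known tight estimates for the proximal point method: Proposition~\ref{p:loss}(a) with \cite[Sec.~5]{barre}, and the case $m_i=0$ of Proposition~\ref{p:loss}(b) with \cite{taylor}. The exact PoA requires curvature, capacity, and the no-trade welfare to be treated jointly. We test the equilibrium condition at zero and at the optimum and then complete a square, a pattern also used in \cite{jiang}.

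\textbf{The bidding process \& gradient descent}. As observed in \cite{source}, the bidding is a dual gradient method. Sufficiency in Proposition~\ref{p:conv} is the classical step size rule \cite{nesterov}, applied with the right Lipschitz constant. Proposition~\ref{p:track} needs other arguments, because capacity limits can prevent the iteration from being a strict contraction.

\textbf{Notation}. The Euclidean norm is $|\cdot|$. For a profile $x=(x_1,\dots,x_I)$ we write $|x|^2=\sum_i|x_i|^2$, the mean $\bar x=\frac1I\sum_ix_i$, and the root mean square $\|x\|=|x|/\sqrt I$. Note that $|\bar x|\le\|x\|$.

\section{Mathematical Formulation}
\subsection{Problem Description}
There are $I\ge2$ prosumers and $T\ge1$ periods. Prosumer $i$ chooses $(p_i,d_i)$ in a nonempty polytope $\mathcal Y_i\subset\mathbb R^T\times\mathbb R^T$. The functions $f_i$ and $-u_i$ are finite and convex on $\mathbb R^T$. The least net cost compatible with a trade $q_i$ is
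\[
G_i(q_i):=\min\{f_i(p)-u_i(d):(p,d)\in\mathcal Y_i,\ d-p=q_i\}.
\]
This is a closed convex function, finite on a polytope $K_i$ and $+\infty$ elsewhere. Put $G(q):=\sum_iG_i(q_i)$. A social optimum $\tilde q$ solves
\begin{equation}\label{eq:social}
\min_{q\in K}G(q),\qquad K:=\Big\{q:\ q_i\in K_i,\ \sum\nolimits_iq_i=0\Big\}.
\end{equation}
A multiplier of the balance constraint in \eqref{eq:social} is called a shadow price. Self-sufficiency is the point $q=0$. We use the following assumptions where stated.

\noindent\textbf{A1}: $K\ne\emptyset$.\qquad \textbf{A2}: $0\in K$.\qquad \textbf{A3}: $G(0)<0$.

Throughout, $m_i\ge m\ge0$ are numbers such that $G_i-\frac{m_i}{2}|\cdot|^2$ is convex. We call $m_i$ a modulus of prosumer $i$.

\subsection{Scope of the Assumptions}\label{s:scope}
(1) \textbf{The original model}. In \cite{source}, $T=1$, the sets $\mathcal Y_i$ are boxes, and the second derivatives satisfy $\ddot f_i\ge\alpha>0$ and $-\ddot u_i\ge\beta>0$ uniformly in $i$ and $I$. There we may take
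\begin{equation}\label{eq:m}
m=\alpha\beta/(\alpha+\beta),
\end{equation}
since $\alpha s^2+\beta t^2\ge m(t-s)^2$ for all $s,t$. A1 and A2 are as in \cite{source}, whereas A3 is imposed there on each prosumer separately. We need neither differentiability nor upper bounds on curvature.

(2) \textbf{Quadratic markets}. All our examples have the form
\begin{equation}\label{eq:quad}
G_i(q_i)=-w+\tfrac{m_i}{2}|q_i|^2-\ip{\pi_i}{q_i},\qquad q_i\in K_i .
\end{equation}
Any such function arises from a fixed production $z$, a demand in $z+K_i$, and a quadratic utility. If $T=1$, $K_i=[-Q,Q]$, and $m_i=m$ is given by \eqref{eq:m}, it also arises from
\begin{align*}
f_i(p)&=\tfrac\alpha2(p-z)^2+\pi_i(p-z), & |p-z|&\le \tfrac{mQ}{\alpha},\\
u_i(d)&=w-\tfrac\beta2(d-z)^2+\pi_i(d-z), & |d-z|&\le \tfrac{mQ}{\beta}.
\end{align*}
Indeed, the minimum defining $G_i(q_i)$ is attained at $p=z-mq_i/\alpha$, $d=z+mq_i/\beta$. A large $z$ makes production and demand positive. Hence our single-period examples with positive moduli lie within the model of \cite{source}.

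Section III analyzes the equilibrium and Section IV the bidding. Section V evaluates the bounds numerically, and Section VI concludes.

\section{Energy Sharing Game}
\subsection{Basic Settings}
Given bids $b_i\in\mathbb R^T$ and a sensitivity $a>0$, the platform sets
\begin{equation}\label{eq:clear}
\lambda=\bar b/a,\qquad q_i=b_i-a\lambda .
\end{equation}
Prosumer $i$ chooses $b_i$ and $(p_i,d_i)\in\mathcal Y_i$, subject to $d_i-p_i=q_i$, to minimize $f_i(p_i)-u_i(d_i)+\ip{\lambda}{q_i}$.

\begin{definition}
A feasible profile is a generalized Nash equilibrium (GNE) if each prosumer's choice is optimal given the other bids.
\end{definition}

At a GNE, $(p_i,d_i)$ attains $G_i(q_i)$, so we describe it by its trades and price. Put
\[
\eps:=\frac1{a(I-1)} .
\]
The next lemma is \cite[Prop.~1]{source} in the present setting. Appendix~A contains a short proof.

\begin{lemma}(Characterization)\label{l:gne}
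Under A1, a GNE and a shadow price exist. A pair $(\hat q,\hat\lambda)$ comes from a GNE if and only if
\begin{equation}\label{eq:kkt}
\sum\nolimits_i\hat q_i=0,\qquad -\hat\lambda-\eps\hat q_i\in\partial G_i(\hat q_i)\quad\forall i .
\end{equation}
The profile $\hat q$ is the unique solution of
\begin{equation}\label{eq:reg}
\min_{q\in K}\ G(q)+\tfrac\eps2|q|^2 .
\end{equation}
\end{lemma}

\subsection{Efficiency of the Sharing Equilibrium}
Payments sum to zero, so the PoA of \cite{source} takes the following form.

\begin{definition}
Under A2 and A3, $\mathrm{PoA}:=G(\hat q)/G(\tilde q)$. Both costs are negative, and $\mathrm{PoA}\le1$.
\end{definition}

\begin{proposition}(Exact PoA)\label{p:poa}
Let $W,R>0$. Suppose A2 holds, $G(0)\le-W$, and $|\tilde q|\le R$. Define
\[
\omega:=\frac{2W}{R^2},\qquad \kappa:=\frac{\eps^2}{m+2\eps}.
\]
Then
\begin{equation}\label{eq:P}
\mathrm{PoA}\ \ge\ P:=\frac{m-\omega+\sqrt{(m+\omega)^2+4\kappa\omega}}{2(m+\kappa)} .
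\end{equation}
Conversely, take any $I\ge2$, $T\ge1$, $a>0$, $m\ge0$, $W>0$, and any polytopes $K_i\ni0$ with $R:=\max_{q\in K}|q|>0$. Some quadratic market with these domains, with $m_i=m$, and with $G(0)=-W$ has $\mathrm{PoA}=P$.
\end{proposition}

Appendix~B proves Proposition~\ref{p:poa} and its specialization to the model of \cite{source}, which reads as follows.

\begin{corollary}(Tendency)\label{c:rate}
Consider the single-period markets with box constraints in which $\ddot f_i\ge\alpha>0$, $-\ddot u_i\ge\beta>0$, $K_i\subseteq[-Q,Q]$, and $G_i(0)\le-w<0$ for all $i$. Their minimum PoA is $P$, with $m$ from \eqref{eq:m} and $\omega=Iw/(\lfloor I/2\rfloor Q^2)$. As $I\to\infty$,
\begin{equation}\label{eq:asym}
1-P\sim\frac{1}{a^2m\,(m+2w/Q^2)}\cdot\frac1{I^2}.
\end{equation}
If the curvature bounds are replaced by plain convexity, the minimum is $P$ with $m=0$, and $1-P\sim Q^2/(4awI)$.
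\end{corollary}

In this notation the bound proved in \cite{source} is $1-\mathrm{PoA}\le Q^2/(aw(I-1))$. It has the correct order for linear costs. With the curvature assumed in that paper, it overstates the loss by a factor of order $I$.

The next result drops the capacity bound, and then also self-sufficiency and the common modulus. Let $\Delta:=G(\hat q)-G(\tilde q)$ denote the welfare loss.

\begin{proposition}(Welfare Loss)\label{p:loss}

(a) Under A2,
\[
\Delta\le\frac{G(0)-G(\tilde q)}{(1+am(I-1))^2}.
\]

(b) Under A1 alone,
\[
\Delta\le\sum_{i=1}^I\frac{\eps^2\,|\tilde q_i|^2}{2(m_i+2\eps)} .
\]
For all $I$, $a$, and $m>0$, each bound is attained with $\Delta>0$ by a market with $m_i=m$.
\end{proposition}

See Appendix~C for the proof. Part (a) bounds the fraction of the gains from trade that is lost, and together with A3 it gives \eqref{eq:simple}. By part (b), if $n$ of the prosumers in Corollary~\ref{c:rate} have no curvature, the PoA is still $1-O((n+1)/I^2)$.

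\textbf{Remark}: The bounds in Propositions~\ref{p:poa} and~\ref{p:loss} use only that $K$ is convex and that $\hat q$ solves \eqref{eq:reg}. They remain valid when $K$ includes line flow limits, and so they apply to the networked equilibria that \cite{network} characterizes by such a program.

\section{Bidding Process}
\subsection{Update Rule}
In the process of \cite{source}, prosumer $i$ answers the price $\lambda^k$ with a trade $x_i^k$ and the bid $x_i^k+a\lambda^k$, and the platform applies \eqref{eq:clear}. With rounds numbered from $k=0$, this is
\begin{subequations}\label{eq:bid}
\begin{align}
x_i^k&=\argmin_{q_i}\ G_i(q_i)+\tfrac\eps2|q_i|^2+\ip{\lambda^k}{q_i},\label{eq:resp}\\
\lambda^{k+1}&=\lambda^k+\bar x^k/a .
\end{align}
\end{subequations}
Let $r_i(\lambda)$ be the minimizer in \eqref{eq:resp} at price $\lambda$. Strong monotonicity of the subdifferential gives
\begin{equation}\label{eq:mono}
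\ip{\lambda-\lambda'}{r_i(\lambda)-r_i(\lambda')}\le-(m_i+\eps)|r_i(\lambda)-r_i(\lambda')|^2 .
\end{equation}
In particular, $r_i$ is Lipschitz with constant $1/(m_i+\eps)$.

\subsection{Convergence}
\begin{proposition}(Exact Threshold)\label{p:conv}
Define
\[
\theta:=\frac1{aI}\sum_{i=1}^I\frac1{m_i+\eps}.
\]

(a) If A1 holds and $\theta<2$, the prices, trades, and bids in \eqref{eq:bid} converge to those of a GNE from every $\lambda^0$. For every GNE price $\hat\lambda$,
\[
|\lambda^{k+1}-\lambda^k|\le\frac{2|\lambda^0-\hat\lambda|}{(2-\theta)(k+1)} .
\]

(b) If $\theta\ge2$, then for every $\lambda^0\in\mathbb R$ there is a single-period quadratic market with moduli $m_i$, satisfying A1--A3, whose price alternates forever between two distinct values.
\end{proposition}

The proof uses a standard property of gradient descent. Appendix~D derives it with the constant needed here.

\begin{lemma}\label{l:gd}
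Let $\varphi:\mathbb R^T\to\mathbb R$ be convex, with a minimizer $\lambda^*$ and a $\theta$-Lipschitz gradient, $0<\theta<2$. The iterates $\lambda^{k+1}=\lambda^k-\nabla\varphi(\lambda^k)$ converge to a minimizer, and
\[
|\nabla\varphi(\lambda^k)|\le\frac{2|\lambda^0-\lambda^*|}{(2-\theta)(k+1)} .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:conv}]
(a) The function
\[
\varphi(\lambda):=-\frac1{aI}\sum_i\min_{q_i}\big\{G_i(q_i)+\tfrac\eps2|q_i|^2+\ip{\lambda}{q_i}\big\}
\]
is convex. Its gradient is $-\frac1{aI}\sum_ir_i(\lambda)$, which is $\theta$-Lipschitz by \eqref{eq:mono}. By Lemma~\ref{l:gne}, its minimizers exist and are the GNE prices. Now apply Lemma~\ref{l:gd} and the continuity of $r_i$.

(b) In \eqref{eq:quad} take $w>0$, $\pi_i=\pi:=\lambda^0+\theta/2$, and $K_i=\{q_i:|q_i|\le1/(m_i+\eps)\}$. Let $[\xi]$ be the projection of $\xi$ onto $[-1,1]$. Then $r_i(\lambda)=[\pi-\lambda]/(m_i+\eps)$, so $\xi^k:=\pi-\lambda^k$ obeys $\xi^{k+1}=\xi^k-\theta[\xi^k]$. Since $\xi^0=\theta/2\ge1$, we obtain $\xi^k=(-1)^k\theta/2$.
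\end{proof}

Thus the bidding converges in all feasible markets of modulus $m$ if and only if
\begin{equation}\label{eq:thr}
am>\frac{I-3}{2(I-1)} .
\end{equation}
When $\ddot f_i,-\ddot u_i\ge\mu$, this reads $a\mu>(I-3)/(I-1)$, whereas \cite{source} requires $a\mu\ge(2I-4)/(I-1)$. Moreover, $\theta$ is an average over prosumers, while the earlier condition is governed by the flattest cost or utility in the market.

\subsection{Limit of a Large Market}
Let $m>0$. The Lagrange multiplier method with the same initial price and step size is
\begin{equation}\label{eq:lag}
y_i^k=\argmin_{q_i}\ G_i(q_i)+\ip{\nu^k}{q_i},\qquad \nu^{k+1}=\nu^k+\bar y^k/a,
\end{equation}
with $\nu^0=\lambda^0$. The conjecture in \cite{source} does not specify a mode of convergence. We compare \eqref{eq:bid} and \eqref{eq:lag} both in a fixed round and uniformly over all rounds.

Fix $a,m,Q,D>0$. Call a market \emph{admissible} if A1 holds, $m_i\ge m$, and $|q_i|\le Q$ on $K_i$ for all $i$. Define
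\[
E_T(I):=\sup\|x^k-y^k\| .
\]
The supremum is over all rounds $k\ge0$, all admissible markets with $I$ prosumers and $T$ periods, and all $\lambda^0$ within distance $D$ of both a GNE price and a shadow price.

\begin{proposition}(Limit of the Bidding Process)\label{p:track}

(a) In every admissible market and every round $k$, both $|\lambda^k-\nu^k|$ and $m\max_i|x_i^k-y_i^k|$ are at most $(1+\frac1{am})^k\eps Q$.

(b) Let $T=1$, $am>1/2$, and $B:=\max\{1,1/(2am-1)\}$. In every admissible market, for all $k$ and $i$,
\[
|\lambda^k-\nu^k|\le\frac{BQ}{a(I-1)},\qquad |x_i^k-y_i^k|\le\frac{(B+1)Q}{am(I-1)} .
\]

(c) As $I\to\infty$, with constants depending only on $a,m,Q,D$,
\[
E_T(I)=\begin{cases}
\Theta(I^{-1}), & am>1/2,\ T=1,\\
\Theta(I^{-2/3}), & am>1/2,\ T\ge2,\\
\Theta(1), & am\le1/2 .
\end{cases}
\]
\end{proposition}

Appendix~E gives the proof. Prices need not be unique, and any number of capacity limits may bind.

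The dependence on $T$ has an economic explanation. A strategic prosumer acts like a price taker whose price is shifted by at most $\eps Q$. With one period, once the two prices differ by more than this shift, every prosumer's response pushes them back toward each other. With coupled periods, the gap can build up slowly along a price direction to which demand barely reacts. It becomes visible when a new group of sellers enters under one method and not under the other.

\section{Numerical Illustration}
The figures below come from substituting data into the formulas above.

\subsection{Three Prosumers}
The example in \cite[Sec.~V-A]{source} has $a=100$, $m=0.0099$, and $G(0)<-10$. Its trading ranges are $[-15,15]$, $[-18,18]$, and $[-20,25]$, so $\max_K|q|^2=998$. Proposition~\ref{p:poa} guarantees $\mathrm{PoA}\ge0.96$, and the value reported there is about $0.996$. The bound of \cite{source} is negative on these data. By \eqref{eq:thr}, the bidding converges for every $a>0$.

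\subsection{Larger Markets}
Table~\ref{t:poa} compares the earlier bound with Corollary~\ref{c:rate}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\caption{$1-\mathrm{PoA}$ for $a=100$, $m=0.01$, $Q=25$, $w=1.44$}
\label{t:poa}
\begin{tabular}{ccc}
\hline
$I$ & Bound of \cite{source} & Exact worst case\\
\hline
10 & $4.8\times10^{-1}$ & $6.9\times10^{-3}$\\
100 & $4.4\times10^{-2}$ & $6.8\times10^{-5}$\\
1000 & $4.3\times10^{-3}$ & $6.8\times10^{-7}$\\
\hline
\end{tabular}
\end{table}

The 50-prosumer experiment in \cite[Sec.~V-B]{source} samples markets with $\ddot f_i\ge0.02$ and $-\ddot u_i\ge0.01$, so $m=1/150$. To cover this whole range, the earlier condition needs $a$ of about $196$, while \eqref{eq:thr} holds for all $a\ge72$. This accounts for the convergence observed there at $a=75$, $100$, and $125$.

\section{Conclusion}
We determined the worst-case efficiency of energy sharing with demand function bids, the sensitivities for which its bidding process always converges, and the order at which that process approaches the Lagrange multiplier method. Each bound is matched by a quadratic market. Under the assumptions of \cite{source}, the relative loss falls with the square of the number of prosumers, so small communities can already be nearly efficient. Our convergence results concern synchronous bidding without line limits. Exact thresholds under delays or congestion remain to be found.

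\begin{thebibliography}{99}
\bibitem{chen19} Y.~Chen, S.~Mei, F.~Zhou, S.~H. Low, W.~Wei, and F.~Liu, ``An energy sharing game with generalized demand bidding: Model and properties,'' \emph{IEEE Trans. Smart Grid}, vol.~11, no.~3, pp.~2055--2066, 2020.
\bibitem{source} Y.~Chen, C.~Zhao, S.~H. Low, and S.~Mei, ``Approaching prosumer social optimum via energy sharing with proof of convergence,'' arXiv:2006.10332, 2020.
\bibitem{network} Y.~Chen, C.~Zhao, S.~H. Low, and A.~Wierman, ``An energy sharing mechanism considering network constraints and market power limitation,'' arXiv:2203.04503, 2022.
\bibitem{dr} X.~Chen, K.~Shomalzadeh, J.~M.~A. Scherpen, and N.~Monshizadeh, ``A network-constrained demand response game for procuring energy balancing services,'' arXiv:2306.17475, 2023.
\bibitem{su} Y.~Su, P.~Yang, K.~Kang, Z.~Wang, N.~Qi, T.~Liu, and F.~Liu, ``Sharing energy in wide area: A two-layer energy sharing scheme for massive prosumers,'' arXiv:2401.11090, 2024.
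\bibitem{johari} R.~Johari and J.~N. Tsitsiklis, ``Parameterized supply function bidding: Equilibrium and efficiency,'' \emph{Operations Research}, vol.~59, no.~5, pp.~1079--1089, 2011.
\bibitem{rsw} A.~Rustichini, M.~A. Satterthwaite, and S.~R. Williams, ``Convergence to efficiency in a simple market with incomplete information,'' \emph{Econometrica}, vol.~62, no.~5, 1994.
\bibitem{vives} X.~Vives, ``Strategic supply function competition with private information,'' \emph{Econometrica}, vol.~79, no.~6, 2011.
\bibitem{jiang} Z.~Jiang, X.~Nie, and S.~Skoulakis, ``The welfare gap of strategic storage: Universal bounds and price non-linearity,'' arXiv:2602.19660, 2026.
\bibitem{barre} M.~Barr\'e, A.~Taylor, and F.~Bach, ``Principled analyses and design of first-order methods with inexact proximal operators,'' arXiv:2006.06041, 2020.
\bibitem{taylor} A.~B. Taylor, J.~M. Hendrickx, and F.~Glineur, ``Exact worst-case performance of first-order methods for composite convex optimization,'' \emph{SIAM J. Optim.}, vol.~27, no.~3, 2017.
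\bibitem{nesterov} Y.~Nesterov, \emph{Introductory Lectures on Convex Optimization}. Kluwer, 2004.
\bibitem{rock} R.~T. Rockafellar, \emph{Convex Analysis}. Princeton University Press, 1970.
\end{thebibliography}

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\subsection{Proof of Lemma \ref{l:gne}}
Fix the other bids and let $S_i=\sum_{j\ne i}b_j$. By \eqref{eq:clear}, the map $b_i\mapsto q_i$ is a bijection of $\mathbb R^T$, and $\lambda=\eps(q_i+S_i)$. Prosumer $i$ therefore minimizes the convex function $G_i(q_i)+\eps\ip{q_i+S_i}{q_i}$. Its optimality condition is $-\lambda-\eps q_i\in\partial G_i(q_i)$. Hence a GNE satisfies \eqref{eq:kkt}, and a solution of \eqref{eq:kkt} gives a GNE with $b_i=\hat q_i+a\hat\lambda$.

Conditions \eqref{eq:kkt} say that $\hat q$ solves the strongly convex problem \eqref{eq:reg} with multiplier $\hat\lambda$. In the variables $(p,d)$, both \eqref{eq:social} and \eqref{eq:reg} minimize a finite convex function over a nonempty polytope. They thus have solutions, and they have multipliers because all constraints are affine \cite[Thm.~28.2]{rock}. \qed

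\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}
\subsection{Proof of Proposition \ref{p:poa} and Corollary \ref{c:rate}}
\noindent\textbf{Part I}: The bound. For later use we also allow $W=0$.

The function $\Phi=G+\frac\eps2|\cdot|^2$ remains convex after subtracting $\sum_i\frac{m_i+\eps}2|q_i|^2$, and $\hat q$ minimizes it over the convex set $K$. Hence $\Phi(q)\ge\Phi(\hat q)+\sum_i\frac{m_i+\eps}2|q_i-\hat q_i|^2$ for all $q\in K$. Equivalently,
\begin{equation}\label{eq:three}
G(\hat q)-G(q)\le\eps\ip{\hat q}{q-\hat q}-\sum_i\frac{m_i}2|q_i-\hat q_i|^2 .
\end{equation}
Put $h=m+2\eps$. Using $m_i\ge m$ and taking $q=0$ and $q=\tilde q$ gives
\begin{align}
-G(\hat q)&\ge W+\tfrac h2|\hat q|^2,\label{eq:t0}\\
\Delta&\le(m+\eps)\ip{\hat q}{\tilde q}-\tfrac h2|\hat q|^2-\tfrac m2|\tilde q|^2 .\label{eq:t1}
\end{align}
We have $(m+\eps)^2/h=m+\kappa$, and $P$ is the larger root of
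\begin{equation}\label{eq:root}
(m+\kappa)P^2-mP=(1-P)\,\omega .
\end{equation}
The left side minus the right side equals $-\omega\le0$ at $0$ and is at least $\kappa>0$ on $[1,\infty)$. So $0\le P<1$, and $P>0$ if $m+\omega>0$.

Let $t=P(m+\eps)/h\in[0,1)$. From \eqref{eq:t0}--\eqref{eq:root} and $W=\omega R^2/2$,
\begin{align*}
&PG(\tilde q)-G(\hat q)=-(1-P)G(\hat q)-P\Delta\\
&\ge(1-P)W+\tfrac h2|\hat q|^2-P(m+\eps)\ip{\hat q}{\tilde q}+\tfrac{Pm}2|\tilde q|^2\\
&=(1-P)W+\tfrac h2|\hat q-t\tilde q|^2-\tfrac12\big[(m+\kappa)P^2-mP\big]|\tilde q|^2\\
&=\tfrac h2|\hat q-t\tilde q|^2+\tfrac{(1-P)\omega}2\big(R^2-|\tilde q|^2\big)\ \ge\ 0 .
\end{align*}
For $W>0$ we have $G(\tilde q)<0$, and division gives \eqref{eq:P}.

\medskip\noindent\textbf{Part II}: Attainment. Choose $v\in K$ with $|v|=R=\max_K|q|$. For a number $c\in[m,m+\eps]$, take \eqref{eq:quad} with $w=W/I$, $m_i=m$, and $\pi_i=cv_i$. Then, on $K$,
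\begin{equation}\label{eq:ext}
G(q)=-W+\tfrac m2|q|^2-c\ip vq .
\end{equation}
The gradient of this quadratic at $v$ is $-(c-m)v$, and $\ip v{q-v}\le0$ on $K$ because $v$ has maximal norm. So $\tilde q=v$ is a social optimum. The unconstrained minimizer of the quadratic plus $\frac\eps2|q|^2$ is $cv/(m+\eps)$. This point lies on the segment from $0$ to $v$, hence in $K$, so it equals $\hat q$. It follows that \eqref{eq:three}--\eqref{eq:t1} hold with equality.

Now let $m+\omega>0$ and $c=P(m+\kappa)=t(m+\eps)$. Then $c<m+\eps$, and $c-m=(1-P)\omega/P\ge0$ by \eqref{eq:root}. We get $\hat q=t\tilde q$ and $|\tilde q|=R$, so every step of Part I is an equality.

\medskip\noindent\textbf{Part III}: The corollary. Take $W=Iw$. The maximum of $|q|^2$ on $\{q\in[-Q,Q]^I:\sum_iq_i=0\}$ is attained at a vertex, where at least $I-1$ coordinates equal $\pm Q$. For odd $I$, these $I-1$ coordinates sum to an even multiple of $Q$, which forces the remaining one to be zero. So the maximum is at most $2\lfloor I/2\rfloor Q^2$, and equally many entries $Q$ and $-Q$ attain this value.

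Part I now applies with $R^2=2\lfloor I/2\rfloor Q^2$. Part II with $K_i=[-Q,Q]$, realized as in Section~\ref{s:scope}, gives equality. Finally, \eqref{eq:root} can be written as
\[
1-P=\frac{\kappa P^2}{mP+\omega}.
\]
As $I\to\infty$ we have $\kappa\to0$ and $\omega\to2w/Q^2$. Thus $P\to1$ and $1-P\sim\kappa/(m+2w/Q^2)$. Here $\kappa\sim1/(ma^2I^2)$ if $m>0$, and $\kappa=\eps/2$ if $m=0$. \qed

\setcounter{equation}{0}
\renewcommand{\theequation}{C.\arabic{equation}}
\subsection{Proof of Proposition \ref{p:loss}}
(a) Apply Part I of Appendix B to $G-G(0)$, with $W=\omega=0$. Then $P=m/(m+\kappa)$, so $1-P=\eps^2/(m+\eps)^2=(1+am(I-1))^{-2}$. The conclusion of Part I rearranges to $\Delta\le(1-P)(G(0)-G(\tilde q))$. For $m>0$, Part II gives equality.

(b) Put $s_i=\tilde q_i-\hat q_i$. Inequality \eqref{eq:three} needs only A1, and at $q=\tilde q$ it reads
\[
\Delta\le\sum_i\Big(\eps\ip{\tilde q_i}{s_i}-\frac{m_i+2\eps}2|s_i|^2\Big).
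\]
The $i$th term is largest at $s_i=\eps\tilde q_i/(m_i+2\eps)$, which gives the bound. The market \eqref{eq:ext} with $c=m+\kappa$ has exactly these $s_i$. \qed

\setcounter{equation}{0}
\renewcommand{\theequation}{D.\arabic{equation}}
\subsection{Proof of Lemma \ref{l:gd}}
We use two standard inequalities \cite[Thm.~2.1.5]{nesterov}:
\begin{gather*}
\ip{\nabla\varphi(\lambda)-\nabla\varphi(\lambda')}{\lambda-\lambda'}\ge\tfrac1\theta|\nabla\varphi(\lambda)-\nabla\varphi(\lambda')|^2,\\
\varphi(\lambda')\le\varphi(\lambda)+\ip{\nabla\varphi(\lambda)}{\lambda'-\lambda}+\tfrac\theta2|\lambda'-\lambda|^2 .
\end{gather*}
Write $g_k=|\nabla\varphi(\lambda^k)|$, $D_k=|\lambda^k-\lambda^*|$, and $\varphi_k=\varphi(\lambda^k)-\varphi(\lambda^*)$. The first inequality, applied to $(\lambda^{k+1},\lambda^k)$ and to $(\lambda^k,\lambda^*)$, gives
\[
g_{k+1}\le g_k,\qquad D_{k+1}^2\le D_k^2-(2/\theta-1)g_k^2 .
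\]
So $\sum_kg_k^2\le\theta D_0^2/(2-\theta)$, the iterates are bounded, and some subsequence tends to a minimizer. The distance to that minimizer is nonincreasing, so the whole sequence converges.

Convexity gives $D_{k+1}^2\le D_k^2-2\varphi_k+g_k^2$, whence $\sum_k\varphi_k\le D_0^2/(2-\theta)$. The second inequality gives $\varphi_k\ge(1-\theta/2)\sum_{j\ge k}g_j^2$. Summing over $k$ and using the monotonicity of $g_j$, we obtain
\[
\frac{(k+1)^2}2g_k^2\le\sum_{j\ge0}(j+1)g_j^2\le\frac{2D_0^2}{(2-\theta)^2}.
\]
This is the claimed rate. \qed

\setcounter{equation}{0}
\renewcommand{\theequation}{E.\arabic{equation}}
\subsection{Proof of Proposition \ref{p:track}}
Put $\delta^k=\lambda^k-\nu^k$, $e^k=x^k-y^k$, and $\gamma=2am-1$. Then $\delta^0=0$ and $\delta^{k+1}=\delta^k+\bar e^k/a$. Since $-\nu^k\in\partial G_i(y_i^k)$, we have $y_i^k=r_i(\nu^k-\eps y_i^k)$. So \eqref{eq:mono} gives
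\begin{equation}\label{eq:key}
\ip{\delta^k+\eps y_i^k}{e_i^k}\le-m|e_i^k|^2,\qquad m|e_i^k|\le|\delta^k|+\eps Q .
\end{equation}

\noindent\textbf{Part I}: Statement (a). By \eqref{eq:key},
\[
|\delta^{k+1}|+\eps Q\le\big(1+\tfrac1{am}\big)\big(|\delta^k|+\eps Q\big).
\]
Both bounds follow by induction and \eqref{eq:key}.

\medskip\noindent\textbf{Part II}: Statement (b). For $T=1$, \eqref{eq:key} implies $e_i^k=-s_i(\delta^k+\eps y_i^k)$ for some $s_i\in[0,1/m]$. With $\sigma=\bar s/a\in[0,1/(am)]$, we get
\[
|\delta^{k+1}|\le|1-\sigma|\,|\delta^k|+\sigma\eps Q .
\]
We claim that $|1-\sigma|B+\sigma\le B$. For $\sigma\le1$ this follows from $B\ge1$. For $\sigma>1$ it follows from $\sigma/(2-\sigma)\le1/\gamma\le B$. By induction $|\delta^k|\le B\eps Q$ for all $k$, and \eqref{eq:key} then bounds $e_i^k$. In particular $E_1(I)=O(1/I)$.

\medskip\noindent\textbf{Part III}: Upper bound for any $T$ when $\gamma>0$. We show that $e^k$ is small on average over time and that it varies slowly.

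Averaging \eqref{eq:key} over $i$ gives $\ip{\delta^k}{\bar e^k}\le-m\|e^k\|^2+\eps Q\|e^k\|$. Therefore
\begin{align*}
|\delta^{k+1}|^2&\le|\delta^k|^2-\frac\gamma{a^2}\|e^k\|^2+\frac{2\eps Q}a\|e^k\|\\
&\le|\delta^k|^2-\frac\gamma{2a^2}\|e^k\|^2+\frac{2\eps^2Q^2}\gamma .
\end{align*}
Summing, with $C_1=2aQ/\gamma$,
\begin{equation}\label{eq:avg}
\sum_{j=0}^{n-1}\|e^j\|^2\le C_1^2\eps^2n\qquad\forall n\ge1 .
\end{equation}

Next apply \eqref{eq:mono} to $\lambda^{j+1}$ and $\lambda^j$, whose difference is $\bar x^j/a$. Averaging over $i$ gives $\ip{\bar x^j}{\bar x^{j+1}-\bar x^j}\le-am\|x^{j+1}-x^j\|^2$, and hence
\[
|\bar x^{j+1}|^2\le|\bar x^j|^2-\gamma\|x^{j+1}-x^j\|^2 .
\]
Thus $\sum_{j\ge k}\|x^{j+1}-x^j\|^2\le|\bar x^k|^2/\gamma$. Lemma~\ref{l:gd}, with Lipschitz constant $1/(am)<2$, gives $|\bar x^k|\le2a^2mD/(\gamma(k+1))$. By the Cauchy--Schwarz inequality, with $C_2=2a^2mD\gamma^{-3/2}$,
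\begin{equation}\label{eq:slow}
\|x^j-x^k\|\le C_2\frac{\sqrt{j-k}}{k+1}\qquad\forall j\ge k .
\end{equation}
The same argument with $\eps=0$ proves \eqref{eq:slow} for $y$.

Fix $k$ and let $n=\lfloor k\eps^{2/3}\rfloor$. By \eqref{eq:avg}, some $j\in\{k,\dots,k+n\}$ satisfies
\[
\|e^j\|^2\le C_1^2\eps^2\,\frac{k+n+1}{n+1}\le C_1^2\eps^2\big(1+\eps^{-2/3}\big).
\]
Since $n$ is a nonnegative integer, $\sqrt{j-k}\le\sqrt n\le n\le k\eps^{2/3}$. Applying \eqref{eq:slow} to $x$ and $y$, we conclude that
\[
\|e^k\|\le C_1\big(\eps+\eps^{2/3}\big)+2C_2\,\eps^{2/3}=O(I^{-2/3}).
\]

\medskip\noindent\textbf{Part IV}: Lower bounds from single-period markets. Adding periods in which all trades are zero shows that $E_T(I)$ is nondecreasing in $T$. Take \eqref{eq:quad} with $T=1$, $m_i=m$, $\pi_i=\pi$, and $K_i=[-Q,Q]$. Then $\pi$ is both a GNE price and a shadow price. Let $s=\min\{D,mQ\}$.

If $\pi-\lambda^0=s$, then $\|e^0\|=s\eps/(m(m+\eps))$. This proves $E_1(I)=\Omega(1/I)$.

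Now suppose $am\le1/2$. Put $\rho=1/(am)-1\ge1$, fix $n$, and take $\pi-\lambda^0=s\rho^{-n}$. Here $0<\theta<1/(am)$, so $|1-\theta|<\rho$. Up to round $n$ the unconstrained responses lie in $[-Q,Q]$, and
\[
\pi-\nu^k=(-\rho)^ks\rho^{-n},\qquad \pi-\lambda^k=(1-\theta)^ks\rho^{-n}.
\]
Hence $|y_i^n|=s/m$, while $x_i^n\to0$ as $n\to\infty$. So $s/m\le E_T(I)\le2Q$ for all $I$ and $T$.

\medskip\noindent\textbf{Part V}: Lower bound for $T=2$ and $am>1/2$. Consider a market with modulus $1$ and sensitivity $am$. Replacing $G_i(q_i)$ by $mc^2G_i(q_i/c)$ and the sensitivity by $a$ gives a market of modulus $m$. In both methods, trades are multiplied by $c$ and prices by $mc$. Since $c>0$ can be any small constant, it suffices to treat $m=1$, $a>1/2$, $Q=2$, and $D=1$.

Let $I\ge4$ be so large that $\eta:=\eps^{1/3}\le1/4$. Put
\[
N=\lfloor I/4\rfloor,\qquad \tau=\frac N{aI},\qquad v_\pm=\big(\pm\sqrt{1-\eta^2},\ \eta\big).
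\]
Then $N/I\ge1/7$ and $1/(7a)\le\tau<1/2$. Form four groups of $N$ prosumers, each trading along a segment parameterized by $s$:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cccc}
\hline
Group & Trade & Range of $s$ & Net cost\\
\hline
1 & $sv_+$ & $[0,2]$ & $s^2/2-(1+\eta)s$\\
2 & $sv_-$ & $[0,2]$ & $s^2/2-(1+\eta)s$\\
3 & $(0,-s)$ & $[0,2\eta]$ & $s^2/2-s$\\
4 & $(0,-s)$ & $[0,1]$ & $s^2/2+\ell_*s$\\
\hline
\end{tabular}
\end{center}
The entry price $\ell_*\in[0,1)$ is chosen below. The remaining prosumers have $K_i=\{0\}$. All costs have the form \eqref{eq:quad} with modulus $1$. Start from $\lambda^0=0$.

Write $\zeta=\eps$ for the bidding and $\zeta=0$ for the Lagrange method. At a price $(0,\ell)$ with $0\le\ell\le1$, groups 1 and 2 choose $s=(1+\eta-\eta\ell)/(1+\zeta)$, group 3 chooses $s=2\eta$, and group 4 chooses $s=(\ell-\ell_*)^+/(1+\zeta)$. First-period trades cancel, so the first price stays at zero. The second price changes by
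\begin{equation}\label{eq:inc}
\frac{2\tau\eta^2}{1+\zeta}\Big(1-\frac\zeta\eta-\ell\Big)-\frac{\tau(\ell-\ell_*)^+}{1+\zeta}.
\end{equation}
This is positive at $\ell=0$ and negative at $\ell=1$. Hence a GNE price and a shadow price exist within distance $1$ of $\lambda^0$.

As long as group 4 has not traded, \eqref{eq:inc} and $\eps/\eta=\eta^2$ show that the second prices under the Lagrange method and under the bidding are, respectively,
\begin{align*}
L_k&=1-(1-2\tau\eta^2)^k,\\
\ell_k&=(1-\eta^2)\Big[1-\Big(1-\frac{2\tau\eta^2}{1+\eps}\Big)^k\Big]\le(1-\eta^2)L_k .
\end{align*}
Let $n\ge1$ be the first index with $L_n\ge1/2$, and set
\[
\ell_*=\max\{L_{n-1},\ (1-\eta^2)L_n\}.
\]
By induction, group 4 is idle in rounds $0,\dots,n-1$ of the Lagrange method and in rounds $0,\dots,n$ of the bidding. Moreover,
\[
L_n-L_{n-1}=2\tau\eta^2(1-L_{n-1})\ge\tau\eta^2,\qquad \eta^2L_n\ge\tau\eta^2 .
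\]
So in round $n$ of the Lagrange method, each member of group 4 sells $L_n-\ell_*\ge\tau\eta^2$. Therefore
\[
\|e^n\|\ge\sqrt{N/I}\;\tau\,\eps^{2/3}=\Omega(I^{-2/3}).
\]
Since $E_T(I)$ is nondecreasing in $T$, this holds for all $T\ge2$. Parts II--V together prove (c). \qed

\end{document}
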